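\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\def\pr{\mathsf{P}}
\def\ep{\mathsf{E}}
\def\Cov{\mathsf{Cov}}
\def\Var{\mathsf{Var}}
\def\osc{\operatorname{osc}}
\def\dist{\operatorname{dist}}

\begin{document}

\title{\bf An Integral Test for Points of Increase of Gaussian Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a centered Gaussian process with stationary increments whose
spectral density is that of Brownian motion multiplied by a smooth factor of
logarithmic type, and let $\sigma^2(t)=\ep X^2(t)$. It is proved that $X$ has
points of increase if and only if
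$$
\int_0^1\frac{\sigma^4(t)}{t^3}\,dt<\infty .
$$
In particular, for the processes of this class with
$\sigma^2(t)\asymp t(\log(1/t))^{-\beta}$, the nonincrease theorem of
Dvoretzky, Erd\H{o}s and Kakutani holds when $\beta\le 1/2$ and fails when
$\beta>1/2$. The exact order of the probability that a given point of a grid is
a point of increase is also found.
\end{abstract}

\section{Main results}

Throughout, $\{X(t);t\in\mathbb R\}$ is a continuous centered Gaussian process
with stationary increments, $X(0)=0$, and
\begin{equation}\label{eq:sigma}
\sigma^2(t)=\ep X^2(t)=\frac1{2\pi}\int_{\mathbb R}|e^{i\lambda t}-1|^2\,
\frac{\ell(\lambda)}{\lambda^2}\,d\lambda .
\end{equation}
Here $\ell$ is a positive even $C^4$ function satisfying
\begin{equation}\label{eq:ell}
|\ell^{(i)}(\lambda)|\le \frac{C\,\ell(\lambda)}{(1+|\lambda|)^i\log(e+|\lambda|)},
\qquad i=1,2,3,4 .
\end{equation}
Put $L(u)=\ell(1/u)$. Then $L$ is slowly varying at $0$, and
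$\sigma^2(t)\sim tL(t)$ as $t\downarrow0$. Brownian motion corresponds to
$\ell\equiv1$. We say that $t$ is a point of increase on $[a,b]$ if $a<t<b$ and
$$
X(s)\le X(t)\le X(u)\qquad\text{for } a\le s\le t\le u\le b,
$$
and that $t$ is a \emph{point of increase} if this holds for some $a,b$. The
same terms are used for sequences. Constants $c,C$, and those implied by
$\lesssim$ and $\asymp$, depend only on $\ell$ unless otherwise indicated.

Dvoretzky, Erd\H{o}s and Kakutani \cite{DEK} proved that Brownian motion almost
surely has no points of increase. Other proofs were given by Adelman
\cite{Adelman} and Burdzy \cite{Burdzy}, among others. Peres \cite{Peres} showed
that a symmetric random walk of $n$ steps has a point of increase with
probability of order $1/\log n$, so the theorem holds by a narrow margin. It is
thus natural to ask which processes do have points of increase. For L\'evy
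processes this was studied by Bertoin \cite{Bertoin}, and Doney \cite{Doney}
found a necessary and sufficient condition. Dalang and Mountford \cite{DM} showed
that the Brownian sheet has points of increase along monotone curves.

All these processes have independent increments. For Gaussian processes with
dependent increments, some other exceptional times are understood; see
Khoshnevisan and Lee \cite{KL} for the slow points of fractional Brownian
motion. However, we have not found in the literature a criterion for points of
increase that applies to the class \eqref{eq:sigma}. A change of measure does not
settle the question: if $L(0+)=0$, then $X$ has zero quadratic variation, and its
law is singular to the Wiener measure on every interval. Our main theorem gives
such a criterion.

\begin{theorem}\label{th:1}
Assume \eqref{eq:sigma} and \eqref{eq:ell}, and let
\begin{equation}\label{eq:test}
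\mathcal I=\int_0^1\frac{\sigma^4(t)}{t^3}\,dt .
\end{equation}
\begin{description}
\item[\rm (i)] If $\mathcal I<\infty$, then almost surely the points of increase
of $X$ form a dense set of Hausdorff dimension zero.
\item[\rm (ii)] If $\mathcal I=\infty$, then almost surely $X$ has no points of
increase.
\end{description}
\end{theorem}

Since $\mathcal I\asymp\int_0^1L^2(u)\,du/u$, the next corollary is immediate.

\begin{corollary}\label{cor:1}
Let $\ell(\lambda)=(\log(e+\lambda^2))^{-\beta}(\log\log(e^e+\lambda^2))^{-\gamma}$
with $\beta,\gamma\in\mathbb R$. If $\beta>1/2$, or if $\beta=1/2$ and
$\gamma>1/2$, then $X$ almost surely has points of increase. In all other cases
it almost surely has none.
\end{corollary}

An isolated point of a level set is either a strict local extremum or a point of
increase of $X$ or $-X$. This gives a second corollary.

\begin{corollary}\label{cor:2}
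If $\mathcal I=\infty$, then almost surely, for all $y\in\mathbb R$ at once, every
isolated point of $\{t:X(t)=y\}$ is a strict local extremum of $X$.
\end{corollary}

The fourth power in \eqref{eq:test} is explained by the following theorem. For
$h>0$ and $n\ge1$, let
\begin{align*}
q_h(n)&=\pr\big(X(ih)\ge0,\ 1\le i\le n\big),\\
p_h(n)&=\pr\big(X(-ih)\le 0\le X(ih),\ 1\le i\le n\big).
\end{align*}

\begin{theorem}\label{th:2}
There is $\delta_0>0$ such that, uniformly for $nh\le\delta_0/2$,
\begin{equation}\label{eq:pq}
q_h(n)\asymp\frac{\sigma(nh)}{n\,\sigma(h)},\qquad
p_h(n)\asymp n\,q_h^4(n)\asymp\frac{L^2(nh)}{n\,L^2(h)} .
\end{equation}
\end{theorem}

For independent increments one has $p_h(n)=q_h^2(n)$. Here the ratio of the two
sides is of order $L(nh)/L(h)$, so the dependence between past and future cannot
be neglected.

The proofs treat this dependence as a perturbation which has size about $1/j$ at
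scale $2^{-j}$. The sum of these sizes diverges, but the sum of their squares
converges. Using log-concavity, we show that the second-order terms contribute
only bounded factors, even after conditioning on rare events. The first-order
term changes sign when the past is reflected, and this reflection turns a point
of increase into a minimum, whose probability is determined by stationarity.

We use several earlier ideas. The study of one-sided persistence through the
maximum, and of two-sided persistence through its location, goes back to Molchan
\cite{Molchan}; we follow the discrete versions of Aurzada, Guillotin-Plantard
and P\`ene \cite{AGP} and Aurzada and Buck \cite{AB}. Counting the points of
increase that follow the first one is the method of Peres \cite{Peres}. The first
bound in Lemma \ref{lem:mean} is a form of the classical finiteness of the
information between past and future (cf.\ Ibragimov and Rozanov \cite{IR}).

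Section \ref{sec:cond} contains the estimates for the conditioned process. In
Section \ref{sec:grid} we prove Theorem \ref{th:2} and its extension to several
points. Parts (i) and (ii) of Theorem \ref{th:1} are proved in Sections
\ref{sec:conv} and \ref{sec:div}. The last section contains two remarks.

\section{The process conditioned on monotone events}\label{sec:cond}

Write
$$
\varepsilon(u)=\frac1{\log(e+1/u)},\qquad \rho(u)=\sqrt{uL(u)},\qquad
\omega(u)=\frac{\varepsilon(u)\rho(u)}{u}.
$$
By \eqref{eq:ell}, $|uL'(u)/L(u)|\lesssim\varepsilon(u)$, and $L$ has a positive
limit at infinity. Hence, for every $\eta>0$,
\begin{equation}\label{eq:potter}
\frac{L(u)}{L(v)}+\frac{\varepsilon(u)}{\varepsilon(v)}
\le C_\eta\Big(\frac uv+\frac vu\Big)^{\eta},\qquad u,v>0 .
\end{equation}
We use \eqref{eq:potter} without comment when summing over dyadic scales. The
substitution $\lambda=z/t$ in \eqref{eq:sigma} shows that $\sigma\asymp\rho$ on
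$(0,\infty)$ and $\sigma\sim\rho$ at $0$. Note also that
\begin{equation}\label{eq:square}
\int_0^{1/2}\frac{\omega^2(u)}{L(u)}\,du
=\int_0^{1/2}\frac{\varepsilon^2(u)}{u}\,du<\infty .
\end{equation}

For a step function $f$, let $X(f)=\int f\,dX$ and
$\|f\|^2=\Var X(f)=\frac1{2\pi}\int|\widehat f|^2\ell$. For an interval $J$, let
$X(J)=X(1_J)$. For $\psi\in L^1(\mathbb R)$, put
$|\psi|_*^2=\frac1{2\pi}\int|\widehat\psi|^2/\ell$. If this is finite, there is a
centered variable $Z_\psi$, jointly Gaussian with $X$, such that
$\Var Z_\psi=|\psi|_*^2$ and $\Cov(Z_\psi,X(f))=\int f\psi$. In particular,
\begin{equation}\label{eq:dual}
\Big|\int f\psi\Big|\le\|f\|\,|\psi|_* .
\end{equation}
By the Cameron--Martin formula, the law of $X+\int_0^{\cdot}\psi$ has density
$\exp(Z_\psi-|\psi|_*^2/2)$ with respect to that of $X$.

Fix a mesh $h>0$ and a \emph{window} $W$, that is, an interval with endpoints in
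$h\mathbb Z$. The intervals $[ih,(i+1)h]$ are called cells. A \emph{monotone
event} is an event
$$
A=\{X(J)\ge-b_J\ \text{ for all } J\in\mathcal J\},\qquad b_J\ge0,
$$
where $\mathcal J$ is a family of grid intervals in $W$, each having an endpoint
in a given set $\Gamma$ of at most five points. These points are the
\emph{anchors} of $A$.

We shall use Pr\'ekopa's theorem \cite{Prekopa} that marginals of log-concave
functions are log-concave. It shows that the left side of \eqref{eq:super} below
is a concave function of $(a_J)\in\mathbb R^{\mathcal J}$. This function is also
finite and nondecreasing. So there are numbers $\pi_J\ge0$ with
\begin{equation}\label{eq:super}
\log\pr\big(X(J)\ge-b_J-a_J,\ J\in\mathcal J\big)\le\log\pr(A)+\sum_J\pi_Ja_J
\quad\text{for all real } a_J .
\end{equation}
Put $\alpha_A=\sum_J\pi_J1_J$. Let $Z$ be centered and jointly Gaussian with $X$,
and take $a_J=t\,\Cov(Z,X(J))$. The left side of \eqref{eq:super} becomes
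$\log\ep[1_Ae^{tZ}]-t^2\Var Z/2$. Letting $t\to0\pm$, and then taking $t=1$, we
get
\begin{equation}\label{eq:mean}
\ep[Z|A]=\Cov(Z,X(\alpha_A)),
\end{equation}
\begin{equation}\label{eq:subg}
\ep\big[e^{Z-\ep[Z|A]}\,\big|\,A\big]\le e^{\Var Z/2},
\qquad\text{and hence}\qquad \Var(Z|A)\le\Var Z .
\end{equation}
By the same concavity in $t$, \eqref{eq:subg} holds for any linear functional of
a Gaussian vector conditioned on a convex set of positive probability.

For an interval $U$ and $K>0$, let $T_{U,K}$ be the map that adds to a path the
primitive of $K\rho(|U|)|U|^{-1}1_U$. The two results of this section are as
follows.

\begin{proposition}\label{prop:tame}
There is $\delta_0\in(0,1/2]$ with the following property. If $|W|\le\delta_0$,
$A$ is a monotone event, $r>0$ and $U\subset W$ is an interval, then
\begin{equation}\label{eq:tame}
\sum_{|J|\ge r}\pi_J\lesssim\frac1{\rho(r)},\qquad
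\int_U\alpha_A\lesssim\frac{|U|}{\rho(|U|)},\qquad
\ep[\osc_UX\,|\,A]\lesssim\rho(|U|).
\end{equation}
Moreover, if $A'\subset A$ is any event with $\pr(A')\ge\pr(A)/2$, then
\begin{equation}\label{eq:shift}
\pr(T_{U,K}A')\ge e^{-C(K+K^2)}\,\pr(A').
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:dec}
Let $|W|\le\delta_0$ and let $I\subset W$ be a grid interval. Let $B$ be a
monotone event whose intervals lie in $I$, and $A$ a monotone event whose
intervals do not overlap $I$. Let $A^+=A$, let $A^-$ be the image of $A$ under
$X\mapsto-X$, and put $\chi=\Cov(X(\alpha_A),X(\alpha_B))$. Then
\begin{equation}\label{eq:dec}
\pr(A^{\pm}\cap B)\asymp\pr(A)\,\pr(B)\,e^{\pm\chi}.
\end{equation}
If every anchor of $B$ is at distance at least $|I|/12$ from the endpoints of
$I$, then $|\chi|\lesssim1$.
\end{proposition}

We begin with two lemmas on the covariance.

\begin{lemma}\label{lem:kernel}
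On $\mathbb R\setminus\{0\}$ the functions $\kappa=(\sigma^2)'/2$ and $k=\kappa'$
exist, and $k$ is of class $C^2$. Moreover, $\kappa(u)\sim L(u)/2$ as
$u\downarrow0$, and
\begin{equation}\label{eq:kernel}
|k^{(i)}(u)|\lesssim\varepsilon(u)L(u)\,u^{-1-i},\qquad 0<u\le1,\quad i=0,1,2 .
\end{equation}
\end{lemma}

\begin{proof}
As a distribution, $(\sigma^2)''/2$ is the inverse Fourier transform of $\ell$.
Let $\{\phi_j;j\ge0\}$ be a smooth even dyadic partition of unity. Then
$$
-2\pi u\,k(u)=\sum_{j\ge0}\beta_j(u),\qquad
\beta_j(u)=\int\sin(\lambda u)\,\ell'(\lambda)\phi_j(\lambda)\,d\lambda .
$$
We estimate $\beta_j$ directly when $2^ju\le1$, and integrate by parts three times
otherwise. By \eqref{eq:ell}, for $i\le2$,
$$
u^i|\beta_j^{(i)}(u)|\lesssim\varepsilon(2^{-j})L(2^{-j})\min\{2^ju,(2^ju)^{-1}\}.
$$
Summing over $j$ gives the smoothness of $k$ and \eqref{eq:kernel}. Finally,
$$
\sigma^2(u)/2=u\kappa(u)-\int_0^uvk(v)\,dv=u\kappa(u)+O\big(u\varepsilon(u)L(u)\big),
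$$
which gives the asymptotics of $\kappa$.
\end{proof}

It follows that, for $J=[a,b]$ and a step function $f$,
\begin{equation}\label{eq:cov}
\Cov(X(J),X(f))=\int f(y)g_J(y)\,dy,\qquad g_J(y)=\kappa(y-a)+\kappa(b-y),
\end{equation}
where $g_J(y)=\int_Jk(y-z)\,dz$ for $y\notin J$. In particular,
$\Cov(X(f),X(g))=\int f\,(k*g)$ when the supports of $f$ and $g$ do not overlap.

\begin{lemma}\label{lem:norm}
\begin{description}
\item[\rm (i)] If $\varphi$ vanishes outside an interval of length $r$, and its
total variation on $\mathbb R$ is at most $\theta\rho(r)/r$, then
$|\varphi|_*\lesssim\theta$.
\item[\rm (ii)] If $\psi\in C^1(0,1/2]$ and $U\subset(0,1/2]$ is an interval, then
$$
|\psi1_U|_*^2\lesssim\int_0^{1/2}\big(\psi(u)^2+u^2\psi'(u)^2\big)\frac{du}{L(u)} .
$$
\item[\rm (iii)] For a step function $g$, put
$g^\flat(u)=\int_{-1/2}^0k(u-z)g(z)\,dz$, $u>0$. There are numbers $\gamma_j\ge0$
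with $\sum_j\gamma_j^2\lesssim\|g\|^2$ such that
$$
|g^\flat(u)|+u|(g^\flat)'(u)|\lesssim\gamma_j\,\omega(u),\qquad
2^{-j-1}<u\le2^{-j},\quad j\ge1 .
$$
\item[\rm (iv)] If $\int_U|g|\lesssim|U|/\rho(|U|)$ for all intervals $U$, then the
last inequality holds with $\gamma_j=1$.
\end{description}
\end{lemma}

\begin{proof}
In (i) we have $|\widehat\varphi(\lambda)|\lesssim\theta\rho(r)/(1+r|\lambda|)$.
So, if $r\asymp2^{-j}$,
\begin{equation}\label{eq:block}
\Big(\int_{2^i\le|\lambda|<2^{i+1}}\frac{|\widehat\varphi|^2}{\ell}\Big)^{1/2}
\lesssim\theta\,2^{-|i-j|/3},\qquad i\in\mathbb Z .
\end{equation}
This proves (i).

For (ii), let $\theta_j^2$ be the part of the integral over $(2^{-j-1},2^{-j}]$.
By the Cauchy--Schwarz inequality, the restriction of $\psi1_U$ to this interval
satisfies the assumption of (i) with $\theta\lesssim\theta_j$. Now use
\eqref{eq:block} and Young's convolution inequality.

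For (iii), let $g_i^2=\int_{2^i\le|\lambda|<2^{i+1}}|\widehat g|^2\ell$. Cut the
function $z\mapsto k(u-z)1_{[-1/2,0]}(z)$ into the pieces on which
$2^{-j'-1}<u-z\le2^{-j'}$, $0\le j'\le j$. By \eqref{eq:kernel}, the piece with
index $j'$ satisfies the assumption of (i) with
$\theta\lesssim\omega(2^{-j'})\lesssim2^{-(j-j')/3}\omega(u)$. The same is true
with $uk'$ in place of $k$. Parseval's identity and \eqref{eq:block} give the
claim with $\gamma_j=\sum_i2^{-|i-j|/4}g_i$.

In (iv), the integral of the same piece against $g$ is $O(\omega(2^{-j'}))$, and
we sum over $j'\le j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tame}]
Assign to each $J\in\mathcal J$ one of its anchor endpoints. A \emph{block of size
$r$}, where $r$ is a power of $2$, consists of the intervals that have the same
anchor, lie on the same side of it, and have length in $[r,2r)$. Let $M$ be the
maximum over all blocks of $\rho(r)\sum_{J\text{ in the block}}\pi_J$. Then
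$\sum_{|J|\ge r}\pi_J\lesssim M/\rho(r)$ for all $r>0$. If $y\in J$, then
$|J|\ge\dist(y,\Gamma)$. Hence
\begin{equation}\label{eq:alpha}
\alpha_A(y)\lesssim\frac{M}{\rho(\dist(y,\Gamma))},\qquad
\int_U\alpha_A\lesssim\frac{M|U|}{\rho(|U|)} .
\end{equation}

Let $J=[a,b]\subset W$ be any interval. If $\delta_0$ is small, Lemma
\ref{lem:kernel} gives
$$
L(|J|)\lesssim g_J(y)\lesssim L(y-a)+L(b-y),\qquad a<y<b .
$$
For $y\in W$ at distance $d>0$ from $J$, it gives
$$
|g_J(y)|\lesssim\varepsilon(\delta_0)\int_d^{d+|J|}\frac{L(v)}v\,dv
\lesssim\varepsilon(\delta_0)L(|J|)\min\big\{(|J|/d)^{1/4},(|J|/d)^{3/4}\big\}.
$$
Insert these bounds in \eqref{eq:mean} and \eqref{eq:cov}, and apply
\eqref{eq:alpha} on dyadic ranges of the distance to the endpoints of $J$. We
obtain $|\ep[X(J)|A]|\lesssim M\rho(|J|)$ and
\begin{equation}\label{eq:repel}
\ep[X(J)|A]\ge cL(|J|)\int_J\alpha_A-C\varepsilon(\delta_0)M\rho(|J|).
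\end{equation}
By \eqref{eq:subg}, under $\pr(\cdot|A)$ the process $X-\ep[X|A]$ has subgaussian
increments with respect to $\sigma(t-s)$. Dudley's entropy bound
\cite[Chapter 11]{LT} therefore gives
\begin{equation}\label{eq:dudley}
\ep\big[\osc_U(X-\ep[X|A])\,\big|\,A\big]\lesssim\rho(|U|).
\end{equation}
Thus \eqref{eq:tame} will follow once we show that $M\lesssim1$.

Take a block, of size $r$, at which $M$ is attained. Any two of its intervals
overlap in length at least $r$. So $\int_J\alpha_A\ge rM/\rho(r)$ for each $J$ in
the block. If $\delta_0$ is small enough, \eqref{eq:repel} gives
$\ep[X(J)|A]\ge cM\rho(r)$ for all these $J$. Suppose that $M$ exceeds a large
constant. By \eqref{eq:dudley}, with conditional probability at least $1/2$ we
then have $X(J)\ge\rho(r)$ for all $J$ in the block. Now take $a_J=-\rho(r)$ on
the block and $a_J=0$ elsewhere in \eqref{eq:super}. This gives $1/2\le e^{-M}$, a
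contradiction. Hence \eqref{eq:tame} holds.

Finally, let $\psi=K\rho(|U|)|U|^{-1}1_U$. Then $|\psi|_*\lesssim K$ by Lemma
\ref{lem:norm}(i), and $\int\alpha_A\psi\lesssim K$ by \eqref{eq:tame}. By
\eqref{eq:mean} and \eqref{eq:subg},
$$
\ep\big[|Z_\psi|\,\big|\,A'\big]\le2\,\ep\big[|Z_\psi|\,\big|\,A\big]\lesssim K .
$$
Since $\pr(T_{U,K}A')=\ep[1_{A'}\exp(-Z_\psi-|\psi|_*^2/2)]$, Jensen's inequality
gives \eqref{eq:shift}.
\end{proof}

From now on every window has length at most $\delta_0$. Given a grid interval
$I\subset W$, let $G$ be the linear span of the increments over the cells of $W$
outside $I$, and let $\mathcal G=\sigma(G)$. Let $Y$ be the vector of increments
over the cells of $I$. Write
$$
Y=Y^0+m,\qquad m=\ep[Y|\mathcal G],\qquad |z|_0^2=z^{\top}\Cov(Y^0)^{-1}z .
$$
The vector $Y^0$ is independent of $\mathcal G$, and it is nondegenerate because
$\ell>0$.

Suppose that $\psi$ is supported in $I$, and that $z$ is the vector of its
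integrals over the cells. For grid step functions $f$ on $I$ and $g$ on
$W\setminus I$, \eqref{eq:dual} gives
$\int f\psi=\int(f-g)\psi\le\|f-g\|\,|\psi|_*$. The infimum of $\|f-g\|^2$ over $g$
is $\Var(X(f)|\mathcal G)$. Hence
\begin{equation}\label{eq:cm}
|z|_0\le|\psi|_* .
\end{equation}

\begin{lemma}\label{lem:mean}
We have $\ep|m|_0^2\lesssim1$. For every monotone event $A$ in $W$,
$$
\Var\big(\ep[X(\alpha_A1_I)|\mathcal G]\big)\lesssim1,\qquad
\ep\big[|m|_0^2\,\big|\,A\big]\lesssim1 .
$$
\end{lemma}

\begin{proof}
Translate so that $0$ is the left endpoint of $I$. For $u>0$, let $\psi(u)$ be the
element of $G$ such that
\begin{equation}\label{eq:psi}
\Cov(\psi(u),X(g))=g^\flat(u)\qquad\text{for all } X(g)\in G .
\end{equation}
Define $\widetilde\psi$ in the same way from the right endpoint. By
\eqref{eq:cov}, $m$ is the vector of cell integrals of
$(\psi+\widetilde\psi)1_I$. Lemma \ref{lem:norm}(iii) gives
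$\ep[\psi(u)^2+u^2\psi'(u)^2]\lesssim\omega^2(u)$. So $\ep|\psi1_I|_*^2\lesssim1$
by Lemma \ref{lem:norm}(ii) and \eqref{eq:square}. The same holds for
$\widetilde\psi$, and \eqref{eq:cm} gives the first claim.

Write $\alpha_A=\alpha_1+\alpha_2$, where $\alpha_1=\alpha_A1_I$. By
\eqref{eq:tame} we may apply parts (iv) and (ii) of Lemma \ref{lem:norm} at each
endpoint of $I$. With \eqref{eq:square}, this gives
$$
|(k*\alpha_1)1_{W\setminus I}|_*\lesssim1,\qquad |(k*\alpha_2)1_I|_*\lesssim1 .
$$
By the first bound and \eqref{eq:dual}, $V=\ep[X(\alpha_1)|\mathcal G]$ has bounded
variance. By \eqref{eq:mean},
$$
\ep[m|A]=\Cov(m,V)+\Cov(Y,X(\alpha_2)).
$$
The squared $|\cdot|_0$-norm of the first vector is at most
$\ep|m|_0^2\,\Var V\lesssim1$. The second vector consists of the cell integrals of
$(k*\alpha_2)1_I$, so its norm is bounded by \eqref{eq:cm}. Applying
\eqref{eq:subg} to the coordinates of $m$ in a $|\cdot|_0$-orthonormal basis, we
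get $\ep[|m|_0^2\,|\,A]\le|\ep[m|A]|_0^2+\ep|m|_0^2\lesssim1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dec}]
Regard $B$ as a convex set of values of $Y$, and put $F(z)=\log\pr(Y^0+z\in B)$.
This function is smooth and concave. Also $F(z)+|z|_0^2/2$ is convex, being the
logarithm of a Laplace transform. Therefore
\begin{equation}\label{eq:taylor}
-\tfrac12|z-z'|_0^2\le F(z)-F(z')-\nabla F(z')\cdot(z-z')\le0 .
\end{equation}
Since $\pr(B|\mathcal G)=e^{F(m)}$, the vector $\ep[\nabla F(m)|B]$ is the gradient
of $z\mapsto\log\pr(Y+z\in B)$ at $0$. By \eqref{eq:super}, it is the vector of the
values of $\alpha_B$ on the cells.

Average \eqref{eq:taylor} over $z'$, distributed as $m$ given $B$, and then put
$z=m$. By Lemma \ref{lem:mean} there is a number $\gamma$ such that
\begin{equation}\label{eq:lin}
\gamma+V-|m|_0^2-C\le\log\frac{\pr(B|\mathcal G)}{\pr(B)}\le\gamma+V,
\qquad V=\ep[X(\alpha_B)|\mathcal G],
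\end{equation}
and $\Var V\lesssim1$. The ratio in \eqref{eq:lin} has mean one. So the upper
bound gives $\gamma\ge-C$, and the lower bound with Jensen's inequality gives
$\gamma\le C$.

Now $A^\pm\in\mathcal G$, and $\ep[V|A^\pm]=\pm\chi$ by \eqref{eq:mean}.
Exponentiate \eqref{eq:lin} and take the expectation given $A^\pm$. The upper bound
in \eqref{eq:dec} follows from \eqref{eq:subg}. The lower bound follows from
Jensen's inequality and Lemma \ref{lem:mean}.

For the last assertion, let $d(y)=\dist(y,\partial I)$. By Lemma
\ref{lem:norm}(iv),
$$
|\chi|\lesssim\int_I\alpha_B(y)\,\omega(d(y))\,dy .
$$
Where $d(y)\le|I|/24$, we have $\alpha_B(y)\lesssim1/\rho(|I|)$ by
\eqref{eq:alpha}, and $\int_0^{|I|}\omega\lesssim\rho(|I|)$. Elsewhere
$\omega(d(y))\lesssim\rho(|I|)/|I|$, and \eqref{eq:tame} applies. Hence
$|\chi|\lesssim1$.
\end{proof}

\section{Points of increase on a grid}\label{sec:grid}

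Write $S_i=X(ih)$, $\rho_n=\rho(nh)$, $p=p_h$ and $q=q_h$.

\begin{proof}[Proof of Theorem \ref{th:2}]
Let
$$
A=\{S_{-i}\le0,\ 1\le i\le n\},\qquad B=\{S_i\ge0,\ 1\le i\le n\}.
$$
Both events have probability $q(n)$. Put $e(n)=\ep(\min_{1\le i\le n}S_i)_+$. By
\eqref{eq:tame}, $e(n)\le q(n)\ep[S_1|B]\lesssim\rho_1q(n)$. By \eqref{eq:shift},
$e(n)\ge\rho_1\pr(T_{[0,h],1}B)\gtrsim\rho_1q(n)$. Thus $e(n)\asymp\rho_1q(n)$.

On the other hand, let $M_n=\max_{0\le i\le n}S_i$. Time reversal shows that
$\ep M_n-\ep M_{n-1}=e(n)$. Also $\ep M_n\asymp\rho_n$ for all $n$, by Dudley's
bound and $M_n\ge(S_n)_+$. Since $e(n)$ is nonincreasing, for a large fixed
integer $K$ we have
$$
ne(n)\le\ep M_n\lesssim\rho_n,\qquad Kne(n)\ge\ep M_{Kn}-\ep M_n\ge\rho_n .
$$
This proves the estimate of $q(n)$.

Next, $A^-\cap B$ is the event that $S_0$ is the minimum of $S$ on $[-n,n]$. Call
its probability $\mu(n)$. Almost surely, at most one of $n+1$ consecutive integers
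$x$ is the minimizer on $[x-n,x+n]$. So $\mu(n)\le1/n$.

Conversely, $\osc_{[0,4nh]}X\le C\rho_n$ with probability at least $1/2$. Add to
such a path a function with slope $-C'\rho_n/(nh)$ on $[0,2nh]$, slope
$C'\rho_n/(nh)$ on $[2nh,4nh]$, and slope zero elsewhere. If $C'$ is large, the
minimum of the new sequence on $[0,4n]$ is attained in $[n,3n]$. The slope has
bounded $|\cdot|_*$-norm by Lemma \ref{lem:norm}(i). The Cameron--Martin formula
and the Cauchy--Schwarz inequality then show that the minimum of $S$ on $[0,4n]$
lies in $[n,3n]$ with probability at least $c$. Hence $(2n+1)\mu(n)\ge c$.

Finally, multiply the two relations in \eqref{eq:dec}. The factors $e^{\pm\chi}$
cancel, and we get $p(n)\mu(n)\asymp q^4(n)$. This proves \eqref{eq:pq}.
\end{proof}

For integers $x_1<\dots<x_r$, let $E(x_1,\dots,x_r;n)$ be the event that every
$x_i$ is a point of increase of $S$ on $[x_1-n,x_r+n]$.

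\begin{proposition}\label{prop:multi}
\begin{description}
\item[\rm (i)] Let $r\le3$, $n\ge\max\{1,(x_r-x_1)/10\}$ and
$(x_r-x_1+2n)h\le\delta_0/2$. Then
$$
\pr\big(E(x_1,\dots,x_r;n)\big)\lesssim p(n)\prod_{i=1}^{r-1}p(x_{i+1}-x_i).
$$
\item[\rm (ii)] Let $2\le s\le n$ and $4nh\le\delta_0$. Then
$$
\pr\big(E(0,s;n)\cap\{S_s\ge\rho_s\}\big)\gtrsim p(n)p(s).
$$
\end{description}
\end{proposition}

\begin{proof}
By \eqref{eq:tame} we can fix $K$ such that, for every monotone event $A$ and every
interval $U$ in the window with $|U|\le12wh$,
\begin{equation}\label{eq:half}
\pr(\osc_UX\le K\rho_w\,|\,A)\ge1/2 .
\end{equation}
Given $x_1,\dots,x_r$ and $w\le n$, let $U=[(x_1-w)h,(x_r+w)h]$, and let $O$ be the
monotone event that
\begin{align*}
S_i&\le S_{x_1-w}+K\rho_w\quad\text{for } x_1-n\le i<x_1-w,\\
S_i&\ge S_{x_r+w}-K\rho_w\quad\text{for } x_r+w<i\le x_r+n .
\end{align*}

(i) We use induction on $r$. The claim is trivial if $r=1$, or if all the gaps
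$x_{i+1}-x_i$ equal $1$. Otherwise, split the points at a largest gap $g\ge2$ into
two groups $x'$ and $x''$. Put $w=\min\{n,\lfloor g/2\rfloor\}$. Then
$w\ge(x_r-x_1)/10$, so $|U|\le12wh$. By \eqref{eq:half} and two applications of
Proposition \ref{prop:dec},
\begin{align*}
\pr(E(x_1,\dots,x_r;n))&\le2\pr\big(E(x';w)\cap E(x'';w)\cap O\big)\\
&\lesssim\pr(E(x';w))\,\pr(E(x'';w))\,\pr(O).
\end{align*}
By \eqref{eq:half} again,
$$
\pr(O)\le2\pr\big(S_{x_1-iw}-2K\rho_w\le S_{x_1}\le S_{x_1+iw}+2K\rho_w,\
1\le i\le n/w\big).
$$
Apply \eqref{eq:super} on the grid of mesh $wh$, for which
$\sum_J\pi_J\lesssim1/\rho_w$. Together with \eqref{eq:pq}, this gives
$$
\pr(O)\lesssim p_{wh}(\lfloor n/w\rfloor)\asymp p(n)/p(w).
$$
Since $p(w)\asymp p(g)$, the induction hypothesis yields (i).

(ii) Take $x_1=0$, $x_2=s$ and $w=\lfloor s/2\rfloor$. By \eqref{eq:half} with
$A=E(0;2n)$, and Proposition \ref{prop:dec},
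$$
p(2n)\le2\pr(E(0;w)\cap O)\lesssim p(w)\pr(O).
$$
Now let $A=E(0;w)\cap E(s;w)\cap O$. Proposition \ref{prop:dec} gives
$\pr(A)\gtrsim p^2(w)\pr(O)\gtrsim p(n)p(s)$. The event
$A'=A\cap\{\osc_UX\le K\rho_w\}$ has probability at least $\pr(A)/2$.

Let $x\in\{0,s\}$. On $A'$, the required inequality between $S_i$ and $S_x$ holds
if $|i-x|\le w$, and fails by at most $2K\rho_w$ for the other $i\in[-n,s+n]$. The
map $T_{U,K'}$ adds a nondecreasing function, which changes by at least
$K'\rho(|U|)/5$ between $xh$ and $ih$ when $|i-x|\ge w$. So, for a large constant
$K'$,
$$
T_{U,K'}A'\subset E(0,s;n)\cap\{S_s\ge\rho_s\}.
$$
Now (ii) follows from \eqref{eq:shift}.
\end{proof}

\section{Points of increase: the convergent case}\label{sec:conv}

The following notation is used here and in Section \ref{sec:div}. Fix
$0<\delta\le\delta_0/24$. Let $\mathcal T_\delta$ be the set of $t\in[0,\delta]$
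that are points of increase of $X$ on $W=[-4\delta,5\delta]$. Countably many sets
of this type, with $\delta$ rational and the time origin moved to a rational
point, cover all points of increase.

Take $n\ge4$ and $h=\delta/n$. For $0\le x\le3n$, let $E_x$ be the event that $x$ is
a point of increase of $S$ on $[-4n,5n]$. Put $\Lambda_n=\sum_{s=1}^np(s)$. By
Theorem \ref{th:2},
\begin{equation}\label{eq:ratio}
\pr(E_x)\asymp p(n),\qquad
\frac{np(n)}{\Lambda_n}\asymp L^2(\delta)\Big/\int_{\delta/n}^{\delta}L^2(u)\frac{du}u .
\end{equation}

Let $b=(\log n)^{2/3}\rho_1$. Let $\Omega_n$ be the event that all increments over
cells of $W$ are at most $b$ in absolute value. Then
$\pr(\Omega_n^c)\lesssim n\exp\{-c(\log n)^{4/3}\}$. For $0\le i\le n$, put
$$
A_i=\{S_u\le S_i+b\ \text{ for } -4n\le u<i,\quad S_u\ge S_i\ \text{ for } i<u\le5n\}.
$$
If $t\in\mathcal T_\delta$ and $i=\lfloor t/h\rfloor$, then $S_i\le X(t)\le S_{i+1}$.
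So on $\Omega_n$ the event $A_i$ occurs. By \eqref{eq:super} and \eqref{eq:tame}, as
$n\to\infty$ with $\delta$ fixed,
\begin{equation}\label{eq:Ai}
\pr(A_i)\le\pr(E_i)\,e^{Cb/\rho_1}=n^{-1+o(1)}\qquad\text{uniformly in } i .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:1}(i)]
Let $\eta>0$, and let $n$ run through the powers of $2$. By \eqref{eq:Ai},
Markov's inequality and the Borel--Cantelli lemma, almost surely
$\mathcal T_\delta$ is covered by at most $n^\eta$ cells for all large $n$. Hence
the set of points of increase has Hausdorff dimension zero.

Let $N=\sum_{x=0}^n1_{E_x}$. Then $\ep N\asymp np(n)$, and
$\ep N^2\lesssim np(n)\Lambda_n$ by Proposition \ref{prop:multi}(i). Since
$\mathcal I<\infty$, \eqref{eq:ratio} gives
$$
\pr(N>0)\ge\frac{(\ep N)^2}{\ep N^2}\gtrsim L^2(\delta).
$$
If $N>0$ for infinitely many $n$, then $\mathcal T_\delta\ne\emptyset$ by compactness
and the continuity of $X$. So
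$\theta:=\pr(\mathcal T_\delta\ne\emptyset)\gtrsim L^2(\delta)\gtrsim\delta^{1/10}$.

Now fix an interval $U$ with $|U|\le1/2$, and let $\delta\to0$. Place in $U$
translates $W_1,\dots,W_\nu$ of $W$ at mutual distances at least $\sqrt\delta$, with
$\nu\ge|U|/(2\sqrt\delta)$. Let $f$ and $g$ be step functions supported in $W_i$ and
$W_j$, $i\ne j$. By Lemma \ref{lem:norm}(iii), the function $(k*g)1_{W_i}$ has total
variation $O(\omega(\sqrt\delta)\|g\|)$. So Lemma \ref{lem:norm}(i) and
\eqref{eq:dual} give
$$
|\Cov(X(f),X(g))|\lesssim\frac{\delta\,\omega(\sqrt\delta)}{\rho(\delta)}\,\|f\|\,\|g\|
\lesssim\delta^{1/5}\|f\|\,\|g\| .
$$
For two jointly Gaussian families, the maximal correlation of square integrable
functionals equals that of linear functionals (Kolmogorov and Rozanov \cite{KR}).
Hence the indicators of the $\nu$ translates of the event
$\{\mathcal T_\delta\ne\emptyset\}$ have pairwise correlations $O(\delta^{1/5})$. By
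Chebyshev's inequality,
$$
\pr(U\text{ contains no point of increase})
\lesssim\frac{\nu^{-1}+\delta^{1/5}}{\theta}\to0 .
$$
Taking all $U$ with rational endpoints completes the proof.
\end{proof}

\section{Points of increase: the divergent case}\label{sec:div}

We shall show that the first approximate point of increase on the grid is
followed, on average, by at least $c\Lambda_n$ others. The past of this first point
need not be typical. We therefore start with a bound on the influence of the past
that holds at all grid points at once.

For $0\le x\le2n$, let $\mathcal G_x$, $m_x$ and $|\cdot|_0$ be the objects defined
before Lemma \ref{lem:mean} for $I=[xh,5\delta]$. Thus $\mathcal G_x$ is generated by
the increments of $S$ on $[-4n,x]$.

\begin{lemma}\label{lem:uniform}
We have
$$
\lim_{R\to\infty}\ \sup_n\ \pr\Big(\max_{0\le x\le2n}|m_x|_0>R\Big)=0 .
$$
\end{lemma}

\begin{proof}
For $y>xh$, let $\psi_x(y)$ be the linear combination of the past increments such
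that $\Cov(\psi_x(y),X(g))=(k*g)(y)$ for all grid step functions $g$ on
$[-4\delta,xh]$. Up to translation, this is the function in \eqref{eq:psi}. If
$x\le x'$ and $y>x'h$, then
\begin{equation}\label{eq:mart}
\psi_x(y)=\ep[\psi_{x'}(y)|\mathcal G_x].
\end{equation}
By \eqref{eq:cm} and Lemma \ref{lem:norm}(ii),
\begin{equation}\label{eq:hardy}
|m_x|_0^2\lesssim\sum_{j=1,2,4,8,\dots}\ \int_{2^{-2j}}^{2^{-j}}
\big(\psi_x(xh+u)^2+u^2\psi_x'(xh+u)^2\big)\frac{du}{L(u)} .
\end{equation}

Fix $j$, and cover $[0,2\delta]$ by $O(4^j)$ intervals $D$ of length $2^{-2j-1}$. For
each $D$ that contains a point $xh$, $0\le x\le 2n$, let $x^*h$ be the last such point.
If $xh\in D$, the term with index $j$ in \eqref{eq:hardy} is $O(Q_D(\psi_x))$, where
$$
Q_D(\psi)=\int_{2^{-2j-1}}^{2^{-j}}
\big(\psi(x^*h+u)^2+u^2\psi'(x^*h+u)^2\big)\frac{du}{L(u)} .
$$
The variable $Q_D(\psi_{x^*})$ is a nonnegative quadratic form in finitely many
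independent standard normal variables. By Lemma \ref{lem:norm}(iii), its trace is at
most
$$
C\int_0^{2^{-j}}\varepsilon^2(u)\frac{du}u\lesssim\frac1j,
$$
and its largest eigenvalue is
$$
\sup_{\|g\|=1}Q_D(k*g)\lesssim
\sup_{\|g\|=1}\sum_{i\ge j}\varepsilon^2(2^{-i})\gamma_i^2\lesssim\frac1{j^2},
$$
where $g$ runs over the grid step functions on $[-4\delta,x^*h]$. Hence
$\ep\exp\{cj^2Q_D(\psi_{x^*})\}\le e^{Cj}$.

By \eqref{eq:mart} and convexity, $\exp\{cj^2Q_D(\psi_x)\}$ is a submartingale in
$x\le x^*$. Doob's inequality gives, for $\tau>0$,
$$
\pr\Big(\max_{xh\in D}Q_D(\psi_x)>\tau/j\Big)\le e^{Cj-c\tau j}.
$$
The sum of these bounds over $D$ and $j$ tends to $0$ as $\tau\to\infty$. Outside
these events, \eqref{eq:hardy} gives
$|m_x|_0^2\lesssim\sum_{j=1,2,4,\dots}\tau/j=2\tau$ for all $x$.
\end{proof}

Let $B_x=\{S_u\ge S_x,\ x\le u\le5n\}$. Let $N_x$ be the number of integers
$s\in[\sqrt n,n]$ such that $x+s$ is a point of increase of $S$ on $[x,5n]$ and
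$S_{x+s}-S_x\ge\rho_s$. Both $B_x$ and $N_x$ depend only on the increments after $x$.

\begin{lemma}\label{lem:count}
For every $R>0$ there is $c_R>0$ such that, for $0\le x\le2n$,
$$
\ep[N_x1_{B_x}|\mathcal G_x]\ge c_R\,\Lambda_n\,\pr(B_x|\mathcal G_x)
\qquad\text{on }\{|m_x|_0\le R\}.
$$
\end{lemma}

\begin{proof}
For $u\le\delta$ we have $L(u^2/\delta)\asymp L(u)$, because
$\int_{u^2}^u\varepsilon(v)\,dv/v\lesssim1$. The map $u\mapsto u^2/\delta$ takes
$[\delta/\sqrt n,\delta]$ onto $[\delta/n,\delta]$. Hence, by \eqref{eq:pq},
$\sum_{\sqrt n\le s\le n}p(s)\asymp\Lambda_n$.

On $E_x$, every point counted by $N_x$ is a point of increase on $[-4n,5n]$. Part
(ii) of Proposition \ref{prop:multi}, with $6n$ in place of $n$, and part (i) give
$$
\ep[N_x|E_x]\gtrsim\Lambda_n,\qquad \ep[N_x^2|E_x]\lesssim\Lambda_n^2 .
$$
By the Paley--Zygmund inequality, there is $c_1>0$ such that the event
$H=\{N_x\ge c_1\Lambda_n\}$ satisfies $\pr(H|E_x)\ge c_1$.

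Let $\pr_z$ be the law of $Y^0+z$ conditioned on $B_x$. Since $E_x$ is the
intersection of $B_x$ with an event in $\mathcal G_x$, we have
$\pr(H|E_x)=\ep[\pr_{m_x}(H)|E_x]$. Also $\ep[|m_x|_0^2\,|\,E_x]\lesssim1$ by Lemma
\ref{lem:mean}. So there is a vector $z_0$ with
$$
|z_0|_0\le C,\qquad \pr_{z_0}(H)\ge c_1/2 .
$$

Now let $|z|_0\le R$. The density of $\pr_z$ with respect to $\pr_{z_0}$ is
$e^Z/\ep_{z_0}e^Z$, where $Z$ is an affine function of the increments, which we
center under $\pr_{z_0}$. Its variance before conditioning is $v=|z-z_0|_0^2$. By
\eqref{eq:subg}, $\ep_{z_0}e^{\pm Z}\le e^{v/2}$. The Cauchy--Schwarz inequality gives
$$
\pr_z(H)\ge\frac{\pr_{z_0}(H)^2}{\ep_{z_0}e^{Z}\ \ep_{z_0}e^{-Z}}
\ge\frac{c_1^2}4\,e^{-(R+C)^2}.
$$
The lemma follows on taking $z=m_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}(ii)]
It suffices to show that $\mathcal T_\delta=\emptyset$ almost surely. Put
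$a=\min_{\sqrt n\le s\le n}\rho_s$ and $r=\lceil n^{1/4}\rceil$. Call an integer
$x\in[0,2n]$ a \emph{candidate} if $B_x$ occurs and
$$
S_u\le S_x+a\qquad\text{for } -4n\le u\le x .
$$
We first prove that
\begin{equation}\label{eq:cand}
\pr(\mathcal T_\delta\ne\emptyset\text{ and there is no candidate})\to0
\qquad\text{as } n\to\infty .
\end{equation}

For $0\le i\le n$, let $A_i^*$ be the part of $A_i$ on which $S_u>S_i+b$ for all
$i+r<u\le5n$. With $U=[ih,(i+r)h]$ and $K=2b/\rho_r=n^{-1/8+o(1)}$, we have
$T_{U,K}A_i\subset A_i^*$. By \eqref{eq:shift} and \eqref{eq:Ai},
$$
\sum_{i=0}^n\pr(A_i\setminus A_i^*)\lesssim(K+K^2)\sum_{i=0}^n\pr(A_i)
\le n^{-1/8+o(1)} .
$$
Also $a/\rho_r\ge n^{1/10}$ for large $n$. So, with probability tending to one, the
event $\Omega_n$ occurs, no event $A_i\setminus A_i^*$ occurs, and every increment of
$S$ over at most $r$ steps in the window is at most $a$ in absolute value.

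Suppose that all this holds, and that $t\in\mathcal T_\delta$. Let
$i=\lfloor t/h\rfloor$, and let $x$ minimize $S$ on $[i+1,5n]$. Then $B_x$ and $A_i^*$
occur. Since $S_x\le S_{i+1}\le S_i+b$, we must have $x\le i+r\le2n$. For $u\le i$ we
have $S_u\le X(t)\le S_x$, and for $i<u\le x$ we have $S_u\le S_x+a$. Thus $x$ is a
candidate, and \eqref{eq:cand} is proved.

Next, fix $R$, and call a candidate $x$ \emph{good} if $|m_x|_0\le R$. Let
$N=\sum_{y=0}^{3n}1_{E_y}$. By the choice of $a$, we have $N\ge N_x$ whenever $x$ is a
candidate. For $x'<x$, on $B_x$ the event $B_{x'}$ is equivalent to $S_u\ge S_{x'}$ for
$x'\le u\le x$. Hence the event that $x$ is the first good candidate has the form
$C_x\cap B_x$, where $C_x\in\mathcal G_x$ and $C_x\subset\{|m_x|_0\le R\}$. By Lemma
\ref{lem:count},
$$
np(n)\gtrsim\ep N\ge\sum_{x=0}^{2n}\ep[N_x1_{B_x}1_{C_x}]
\ge c_R\,\Lambda_n\,\pr(\text{there is a good candidate}).
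$$
Since $\mathcal I=\infty$, \eqref{eq:ratio} shows that $np(n)/\Lambda_n\to0$. Combining
this with \eqref{eq:cand}, we obtain
$$
\pr(\mathcal T_\delta\ne\emptyset)\le\sup_n\pr\Big(\max_{0\le x\le2n}|m_x|_0>R\Big).
$$
By Lemma \ref{lem:uniform}, the right side tends to $0$ as $R\to\infty$.
\end{proof}

\section{Remarks}

\emph{(a) The interaction between past and future.}
For the one-sided events $A$ and $B$ in the proof of Theorem \ref{th:2}, relations
\eqref{eq:dec} and \eqref{eq:pq} identify the first-order term:
$$
\chi=\log\frac{L(nh)}{L(h)}+O(1).
$$
If this term were ignored, that is, if $p_h(n)$ were replaced by $q_h^2(n)$ in
\eqref{eq:ratio}, one would be led to the integral $\int_0^1\sigma^2(t)t^{-2}\,dt$. That
would give the wrong threshold $\beta=1$ in Corollary \ref{cor:1}.

\emph{(b) The scope of the method.}
Condition \eqref{eq:ell} confines our results to processes of index $1/2$. The
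square summability \eqref{eq:square} is essential to the proof of Proposition
\ref{prop:dec}, and it fails for fractional Brownian motion with any other index.
The proof also uses the smoothness of $\ell$, not only its size. We have not
determined whether the test \eqref{eq:test} remains valid for every spectral density
that is merely comparable to one satisfying \eqref{eq:ell}.

\end{document}
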